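\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\even}{even}
\DeclareMathOperator{\negg}{neg}
\newcommand{\msn}{\mathfrak{S}_n}
\newcommand{\mq}{\mathcal{Q}}
\newcommand{\mc}{\mathcal{C}}

\title{Descent sets of finite Coxeter groups and Stirling permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ma, Qi, Yeh and Yeh gave a two-part $\gamma$-positive expansion for the joint distribution of the types $A$ and $B$ descent numbers of signed permutations. We extend it to every finite Coxeter group and to the whole descent set. The descent set enumerator is a unique nonnegative integer combination of tilings of the Coxeter graph by single nodes, edges and one further tile with four nodes. For unbranched graphs this is the $cd$-index, and the further tile accounts for types $D$ and $E$. As a consequence, the two-part expansion holds at a node of the Coxeter graph if and only if that node is not a branch node. We also interpret the type $D$ Eulerian polynomial in terms of Stirling permutations, which answers a question of the same authors, and we extend their seventeen-variable expansion to arbitrary multisets, with coefficients in product form.
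\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Write $[n]=\{1,\ldots,n\}$. Let $\msn$, $\msn^B$ and $\msn^D$ be the groups of permutations, signed permutations and signed permutations with an even number of negative entries, all on $[n]$. We write $\chi(P)=1$ if the statement $P$ holds and $\chi(P)=0$ otherwise. For $\pi\in\msn^B$, let $\negg(\pi)$ count the negative entries, let $\des_A(\pi)=\#\{i\in[n-1]\mid \pi(i)>\pi(i+1)\}$, and put
$$\des_B(\pi)=\des_A(\pi)+\chi(\pi(1)<0),\qquad \des_D(\pi)=\des_A(\pi)+\chi(\pi(1)+\pi(2)<0).$$
Let $\mc_d$ be the set of nonnegative combinations of the polynomials $t^k(1+t)^{d-2k}$, where $0\leqslant k\leqslant d/2$. Its elements are called \emph{$\gamma$-positive}. Clearly, $\mc_d\,\mc_e\subseteq\mc_{d+e}$.

The Eulerian polynomials of types $A$ and $B$ are $\gamma$-positive, by results of Foata--Sch\"utzenberger~\cite{FS} and Petersen~\cite{Pet}. Ma, Qi, Yeh and Yeh~\cite[Theorem~1]{MQYY2} combined these two facts in one formula. For $n\geqslant2$ and $t=xy$, it reads
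\begin{multline}\label{source}
\sum_{\pi\in\msn^B}x^{\des_A(\pi)}y^{\des_B(\pi)}
=(1+y)\sum_{k\geqslant0}4^kT(n,2k+1)t^k(1+t)^{n-1-2k}\\
+2(t+y)\sum_{k\geqslant0}4^kT(n,2k+2)t^k(1+t)^{n-2-2k},
\end{multline}
where $T(n,k)$ is the number of $u\in\msn$ for which the word $0u$ has $k$ maximal monotone runs. An identity of Zhuang~\cite{Zhu} relating these runs to flag descents is closely connected with~\eqref{source}.

Now let $(W,S)$ be a finite Coxeter system of rank $n$, with length function $\ell$. Put $\Des(w)=\{s\in S\mid \ell(ws)<\ell(w)\}$ and
$$\Psi_W=\sum_{w\in W}\prod_{s\in\Des(w)}x_s .$$
Two kinds of positivity are known for $\Psi_W$. When all variables are equal, it is $\gamma$-positive for every $W$, as shown by Stembridge~\cite{Ste}; see also Chow~\cite{Chow} for type $D$. When the Coxeter graph is a path, $\Psi_W$ itself is encoded by the $cd$-index of a regular polytope~\cite{BK}, which is nonnegative by a theorem of Stanley~\cite{Sta}. In type $B$, this $cd$-index is described by peaks of permutations~\cite{ABN,BER}. The $cd$-index requires a linear diagram, so it does not apply to types $D$ and $E$. We shall see that exactly one ingredient is missing.

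Call a node of degree three in the Coxeter graph a \emph{branch node}.
\begin{definition}
A \emph{tile} is a subset of $S$ of one of the following three kinds:
\begin{itemize}
\item a \emph{monomer} $\{s\}$, of weight $1+x_s$;
\item a \emph{domino}, that is, an edge $\{s,s'\}$ of the Coxeter graph, of weight $x_s+x_{s'}$;
\item a \emph{claw}, that is, a branch node $b$ together with its neighbours $p,q,r$, of weight
$$Y=x_b(1+x_p+x_q+x_r)+x_px_q+x_px_r+x_qx_r+x_px_qx_r.$$
\end{itemize}
A \emph{tiling} $\tau$ is a partition of $S$ into tiles, and $\wt(\tau)$ is the product of their weights.
\end{definition}

The main result of this paper is the following.
\begin{theorem}\label{main}
For every finite Coxeter system $(W,S)$, there is a unique expansion
$$\Psi_W=\sum_{\tau}a(\tau)\wt(\tau),$$
where $\tau$ ranges over all tilings. Each coefficient $a(\tau)$ is a nonnegative integer.
\end{theorem}
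As an illustration, take $W=D_4$ with branch node $2$ and other nodes $0,1,3$. Writing $c_i=1+x_i$, we have
$$\Psi_W=c_0c_1c_2c_3+6\big((x_0+x_2)c_1c_3+(x_1+x_2)c_0c_3+(x_2+x_3)c_0c_1\big)+4Y.$$
By uniqueness, the claw cannot be omitted.

For $s\in S$, let $W_s(t,y)$ be obtained from $\Psi_W$ by setting $x_s=y$ and all other variables equal to $t$. If $W=\msn^B$ and $s$ changes the sign of the first entry, then $W_s(xy,y)$ is the left-hand side of~\eqref{source}. Our second result determines all pairs $(W,s)$ that admit an expansion like~\eqref{source}.
\begin{theorem}\label{node}
Let $(W,S)$ be a finite Coxeter system of rank $n$, and let $s\in S$. There are unique polynomials $\xi_s(t)$ and $\zeta_s(t)$ such that
$$W_s(t,y)=(1+y)\,\xi_s(t)+(t+y)\,\zeta_s(t).$$
One always has $\zeta_s\in\mc_{n-2}$. Moreover, $\xi_s\in\mc_{n-1}$ if and only if $s$ is not a branch node. At a branch node, $\xi_s(t)$ has a negative coefficient.
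\end{theorem}
In particular, $\sum_{\pi\in\msn^D}x^{\des_A(\pi)}y^{\des_D(\pi)}$ has an expansion of the form~\eqref{source} with nonnegative coefficients. For $n=4$ it has $\xi_s=(1+t)^3+28t(1+t)$ and $\zeta_s=6(1+t)^2+8t$. In contrast, $\xi_s=(1+t)(1-t)^2$ at the branch node of $D_4$.

The other results of~\cite{MQYY2} concern the Stirling permutations of Gessel and Stanley~\cite{GS}. That paper relates a family of Stirling permutations to $\msn^B$, and asks whether a specified half of the family carries the type $D$ Eulerian polynomial. Theorem~\ref{typeD} shows that it does. The same paper extends the $e$-positivity theorem of Chen and Fu~\cite{CF} to a polynomial in seventeen variables. Theorem~\ref{multi} extends that expansion to arbitrary multiplicities and to weights that depend on the letter.

Theorems~\ref{main} and~\ref{node} are proved in Section~\ref{sec2}. Section~\ref{sec3} treats Stirling permutations and can be read independently.

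\section{Eulerian polynomials and tilings of Coxeter graphs}\label{sec2}
\subsection{Definitions, notation and preliminary results}
We use standard facts on Coxeter groups from~\cite{BB}. Let $m(s,s')$ be the order of $ss'$. By the classification, each component of the Coxeter graph is either a path, or of type $D_n$ $(n\geqslant4)$, $E_6$, $E_7$ or $E_8$. In the latter cases it consists of three paths joined to one branch node, and $m=3$ on every edge.

For $K\subseteq S$, let $W_K$ be the subgroup generated by $K$. Define
$$\mu(K)=\frac{1}{|W_K|}\sum_{w\in W_K}(-1)^{|\Des(w)|},\qquad z_s=\frac{1-x_s}{1+x_s},\qquad z^K=\prod_{s\in K}z_s.$$
Call $K$ \emph{even} if every component of the subgraph induced on $K$ has an even number of nodes. The passage from $x_s$ to $z_s$ is the commutative form of the $ce$-index~\cite{Sta}.

\begin{lemma}\label{moment}
The function $\mu$ is multiplicative over the components of $K$, and it vanishes unless $K$ is even. Furthermore,
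\begin{equation}\label{eqmoment}
\Psi_W=\frac{|W|}{2^n}\prod_{s\in S}(1+x_s)\sum_{K\subseteq S}\mu(K)z^K .
\end{equation}
\end{lemma}
\begin{proof}
Multiplicativity holds because $W_K$ is the direct product of the subgroups of its components. Left multiplication by the longest element of $W_K$ replaces $\Des(w)$ by its complement in $K$. Hence $\mu(K)=0$ when $|K|$ is odd, and the first assertion follows.

For $\varepsilon\in\{0,1\}$ we have $x_s^{\varepsilon}=\frac12(1+x_s)(1+(-1)^{\varepsilon}z_s)$. Therefore
$$\Psi_W=2^{-n}\prod_{s\in S}(1+x_s)\sum_{K\subseteq S}z^K\sum_{w\in W}(-1)^{|\Des(w)\cap K|}.$$
Write $w=w'w''$, where $w'$ is the shortest element of $wW_K$ and $w''\in W_K$. Then $\Des(w)\cap K=\Des(w'')$, so the inner sum equals $|W|\mu(K)$.
\end{proof}

For a tiling $\tau$, let $\supp\tau$ be the union of its dominoes and claws, and put $k(\tau)=|\supp\tau|/2$.
\begin{lemma}\label{support}
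The map $\tau\mapsto\supp\tau$ is a bijection from tilings onto even sets.
\end{lemma}
\begin{proof}
Dominoes and claws are connected and have even size, so $\supp\tau$ is even. It remains to show that a connected set $K$ of even size has exactly one partition into dominoes and claws. This is clear if $K$ is a path. Otherwise $K$ consists of a branch node $b$ and three nonempty legs, of which one or three have odd size. Removing the tile that contains $b$ must leave three paths of even size. If one leg is odd, this forces the domino joining $b$ to that leg. If all three are odd, it forces the claw. In both cases the remaining paths have a unique partition into dominoes.
\end{proof}

Write $\tau\preceq\tau'$ if every domino or claw of $\tau$ is contained in a tile of $\tau'$.
\begin{proposition}\label{formula}
The polynomial $\Psi_W$ is a unique linear combination of the polynomials $\wt(\tau)$, and its coefficients are
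\begin{equation}\label{coef}
a(\tau)=(-2)^{k(\tau)}\,\frac{|W|}{2^n}\sum_{\tau'\succeq\tau}\mu(\supp\tau').
\end{equation}
\end{proposition}
\begin{proof}
Divide the weight of each tile $C$ by $\prod_{s\in C}(1+x_s)$, and call the quotient $\delta_C$. For a monomer it is $1$. For a domino $e$ and a claw $C$ we have
$$\delta_e=\tfrac12(1-z^e),\qquad \delta_C=\tfrac14\Big(2-\sum_{e\subset C}z^e+z^C\Big),$$
where the sum is over the three edges of $C$. To check the second identity, multiply the expression in parentheses by $\prod_{s\in C}(1+x_s)$. A squarefree monomial containing $x_b^{\varepsilon}$ and $j$ of the variables $x_p,x_q,x_r$ then has coefficient $2-(-1)^{\varepsilon}(3-2j)+(-1)^{\varepsilon+j}$. This is $4$ if $\varepsilon=1$, $j\leqslant1$ or $\varepsilon=0$, $j\geqslant2$, and it is $0$ otherwise. So the result is $4Y$.

Inverting the two identities gives
$$z^e=1-2\delta_e,\qquad z^C=1-2\sum_{e\subset C}\delta_e+4\delta_C.$$
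Put $\delta^\tau=\wt(\tau)/\prod_{s\in S}(1+x_s)$. Multiplying over the dominoes and claws of a tiling $\tau'$, we get
\begin{equation}\label{change}
z^{\supp\tau'}=\sum_{\tau\preceq\tau'}(-2)^{k(\tau)}\delta^\tau .
\end{equation}
Substituting this in~\eqref{eqmoment} and using Lemma~\ref{support} yields the expansion with coefficients~\eqref{coef}. The monomials $z^K$ with $K$ even are linearly independent, and by~\eqref{change} they lie in the span of the $\delta^\tau$. The two families have the same size, so the $\delta^\tau$ are linearly independent as well.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By Proposition~\ref{formula}, it suffices to show that $\Psi_W$ is a nonnegative integer combination of weights of tilings. This property is preserved by direct products, so we may assume that $W$ is irreducible.

\medskip
\noindent\textbf{Case 1: the graph is a path $s_1,\ldots,s_n$.}
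Here $W$ is the symmetry group of a regular convex $n$-polytope $P$, see~\cite{MS}. The number of chains of proper faces of $P$ with set of dimensions $\{i-1\mid s_i\in T\}$ is
$$|W|/|W_{S\setminus T}|=\#\{w\in W\mid \Des(w)\subseteq T\}.$$
Thus the flag $h$-vector of $P$ counts the elements of $W$ by descent set. In other words, $\Psi_W$ is obtained from the $\mathbf{ab}$-index of $P$ by replacing a letter $\mathbf a$ by $1$, and a letter $\mathbf b$ in position $i$ by $x_{s_i}$.

By~\cite{BK,Sta}, the $\mathbf{ab}$-index of a convex polytope is a polynomial with nonnegative integer coefficients in $\mathbf c=\mathbf a+\mathbf b$ and $\mathbf d=\mathbf{ab}+\mathbf{ba}$. Under our substitution, $\mathbf c$ becomes the weight of a monomer and $\mathbf d$ becomes the weight of a domino. This settles Case~1.

\medskip
\noindent\textbf{Case 2: type $D_n$ with $n\geqslant4$.}
Label the nodes $0,1,\ldots,n-1$, so that the edges are $\{0,2\}$ and $\{i,i+1\}$ for $1\leqslant i\leqslant n-2$. A node $i\geqslant1$ is a descent of $\pi\in\msn^D$ if $\pi(i)>\pi(i+1)$, and $0$ is a descent if $\pi(1)+\pi(2)<0$. We use the same rule for all $\pi\in\msn^B$. As in~\cite{ABN,Pet}, we fix $u=|\pi|\in\msn$ and sum over the signs. The rule takes the following form:
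\begin{itemize}
\item if $u(i)<u(i+1)$, then $i$ is a descent exactly when $\pi(i+1)<0$;
\item if $u(i)>u(i+1)$, then $i$ is a descent exactly when $\pi(i)>0$;
\item $0$ is a descent exactly when the larger of $u(1),u(2)$ has a negative sign.
\end{itemize}
The sign of the letter $1$ affects no descent, so the descent set enumerator of $\msn^B$ under this rule is $2\Psi_W$. Each node is controlled by the sign in a single position. Hence
$$2\Psi_W=\sum_{u\in\msn}\prod_{i=1}^nf_i(u),$$
where $f_i(u)$ is the sum of the contributions of the two signs in position $i$. Put $u(n+1)=\infty$ and $c_i=1+x_i$. For $i\geqslant3$,
\begin{equation}\label{fi}
f_i(u)=\begin{cases}
2,& u(i-1)>u(i)<u(i+1),\\
c_{i-1},& u(i-1)<u(i)<u(i+1),\\
c_i,& u(i-1)>u(i)>u(i+1),\\
x_{i-1}+x_i,& u(i-1)<u(i)>u(i+1).
\end{cases}
\end{equation}
For the first two positions,
$$f_1(u)f_2(u)=\begin{cases}
2(1+x_0x_1),& u(1)<u(2)<u(3),\\
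2(x_2+x_0x_1),& u(1)<u(2)>u(3),\\
2(x_0+x_1),& u(1)>u(2)<u(3),\\
(x_0+x_1)c_2,& u(1)>u(2)>u(3).
\end{cases}$$

Let $R(u)=\prod_{i\geqslant4}f_i(u)$. If $u(3)<u(4)$, then $R(u)$ is a power of $2$ times the weight of a tiling of $\{3,\ldots,n-1\}$. If $u(3)>u(4)$, then it is $2^j$ times the weight of a tiling of $\{4,\ldots,n-1\}$. Here $j\geqslant1$, because the position of the least of $u(3),\ldots,u(n)$ contributes a factor $2$ to $R(u)$.

Pair each $u$ satisfying $u(1)<u(2)$ with the permutation $u'$ obtained by exchanging its first two letters. Then $R(u)=R(u')$. Put $L(u)=(f_1f_2f_3)(u)+(f_1f_2f_3)(u')$, so that
$$\Psi_W=\frac12\sum_{u(1)<u(2)}L(u)R(u).$$
We need the three identities
\begin{align*}
(1+x_0x_1)+(x_0+x_1)&=c_0c_1,\\
2(x_2+x_0x_1)+(x_0+x_1)c_2&=(x_0+x_2)c_1+(x_1+x_2)c_0=:\Lambda,\\
(x_2+x_0x_1)c_3+(x_0+x_1)(x_2+x_3)&=Y,
\end{align*}
where $Y$ is the weight of the claw $\{0,1,2,3\}$. They give the following values of $L(u)$:
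$$\begin{array}{c|cc}
 & u(3)<u(4) & u(3)>u(4)\\ \hline
u(1)<u(2)<u(3) & 2c_0c_1c_2 & 2c_0c_1(x_2+x_3)\\
u(1)<u(3)<u(2) & 2\Lambda & 2Y\\
u(3)<u(1)<u(2) & 2\Lambda & \Lambda c_3
\end{array}$$
Each entry of the first column is a sum of weights of tilings of $\{0,1,2\}$. Each entry of the second column is a sum of weights of tilings of $\{0,1,2,3\}$. Five of the entries contain a factor $2$, and for the sixth one $R(u)$ contains a factor $2$. So every term $\frac12L(u)R(u)$ is a nonnegative integer combination of weights of tilings of $S$.

\medskip
\noindent\textbf{Case 3: types $E_6$, $E_7$ and $E_8$.}
We evaluate~\eqref{coef}. Label the nodes so that the edges of $E_8$ are $13,24,34,45,56,67,78$. Then $E_n$ is induced on $[n]$, the claw is $2345$, and $|W|/2^n$ equals $810$, $22680$ and $2721600$ for $n=6,7,8$. There are $13$, $21$ and $34$ tilings, respectively. Table~\ref{tabE} lists them by their dominoes and claws, together with the types of their supports.

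Setting all $x_s=0$ in~\eqref{eqmoment} gives $\sum_{K\subseteq S}\mu(K)=2^n/|W|$. This determines $\mu$ recursively. For example,
\begin{gather*}
1+\mu(A_2)=\tfrac46,\qquad 1+3\mu(A_2)+\mu(A_4)=\tfrac{16}{120},\qquad 1+3\mu(A_2)+\mu(D_4)=\tfrac{16}{192},\\
1+5\mu(A_2)+3\mu(A_4)+3\mu(A_2)^2+\mu(A_6)=\tfrac{64}{5040},\\
1+5\mu(A_2)+3\mu(A_4)+2\mu(A_2)^2+\mu(D_4)+\mu(D_6)=\tfrac{64}{23040}.
\end{gather*}
The corresponding equations for $E_6$ and $E_8$ are read from the table. We obtain
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
K&A_2&A_4&D_4&A_6&D_6&E_6&E_8\\ \hline
\mu(K)&-\frac13&\frac2{15}&\frac1{12}&-\frac{17}{315}&-\frac{13}{360}&-\frac{97}{1620}&\frac{66841}{2721600}
\end{array}$$
These are all the values needed in~\eqref{coef}. For instance, in $E_6$ the tilings $\tau'\succeq(24)$ are $(24)$, $(13,24)$, $(24,56)$, $(2345)$ and $(13,24,56)$. Hence
$$a(24)=-2\cdot810\left(-\tfrac13+\tfrac2{15}+\tfrac2{15}+\tfrac1{12}-\tfrac{97}{1620}\right)=70.$$
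All the coefficients are given in Table~\ref{tabE}, and they are positive integers. This completes the proof. \qed

\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{llrrr|llrrr}
$\tau$&support&$E_6$&$E_7$&$E_8$&$\tau$&support&$E_6$&$E_7$&$E_8$\\ \hline
$\emptyset$&$\emptyset$&1&1&1 & 34,67&$A_2^2$&&6804&816480\\
13&$A_2$&25&124&2158 & 34,78&$A_2^2$&&&319680\\
24&$A_2$&70&574&17278 & 45,67&$A_4$&&3924&470880\\
34&$A_2$&189&1890&66960 & 45,78&$A_2^2$&&&423360\\
45&$A_2$&189&3330&187920 & 56,78&$A_4$&&&60004\\
56&$A_2$&25&700&53998 & 2345&$D_4$&270&4284&211680\\
67&$A_2$&&54&6480 & 13,24,56&$E_6$&388&10864&768952\\
78&$A_2$&&&238 & 13,24,67&$A_4A_2$&&8064&967680\\
13,24&$A_4$&238&2632&99364 & 13,24,78&$A_4A_2$&&&432952\\
13,45&$A_4$&432&7200&380160 & 13,45,67&$A_6$&&9792&1175040\\
13,56&$A_2^2$&166&4648&341284 & 13,45,78&$A_4A_2$&&&967680\\
13,67&$A_2^2$&&1152&138240 & 13,56,78&$A_4A_2$&&&432952\\
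13,78&$A_2^2$&&&25444 & 24,56,78&$A_6$&&&640312\\
24,56&$A_4$&238&6664&479524 & 34,56,78&$A_6$&&&1175040\\
24,67&$A_2^2$&&2772&332640 & 2345,67&$D_6$&&6552&786240\\
24,78&$A_2^2$&&&103204 & 2345,78&$D_4A_2$&&&604800\\
34,56&$A_4$&432&12096&864000 & 13,24,56,78&$E_8$&&&1069456
\end{tabular}
\medskip
\caption{The coefficients $a(\tau)$ in types $E_6$, $E_7$ and $E_8$.}
\label{tabE}
\end{table}

As a check on the table, set all variables equal to $t$. The three columns give the $\gamma$-vectors of the Eulerian polynomials of $E_6$, $E_7$ and $E_8$:
\begin{gather*}
(1,1266,7104,3104),\qquad (1,17628,221808,282176),\\
(1,881744,23045856,63613184,17111296).
\end{gather*}

The claw can be removed at the cost of one variable for each branch node.
\begin{corollary}\label{merge}
For each branch node $b$, choose a neighbour $r$ and set $x_b=x_r$. Then $\Psi_W$ becomes a nonnegative combination of products
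$$\prod_{\{s,s'\}\in M}(x_s+x_{s'})\prod_{s\notin\bigcup M}(1+x_s),$$
where $M$ is a set of disjoint pairs of nodes, not necessarily edges.
\end{corollary}
\begin{proof}
If $x_b=x_r$, then $Y=(x_b+x_p)(x_r+x_q)+\frac12(x_b+x_r)(1+x_p)(1+x_q)$.
\end{proof}
Setting all variables equal in Corollary~\ref{merge} recovers Stembridge's $\gamma$-positivity theorem.

\subsection{Proof of Theorem~\ref{node}}
The polynomials $1+y$ and $t+y$ are linearly independent over $\mathbb{Q}(t)$, which gives uniqueness. Set $x_s=y$ and all other variables equal to $t$ in Theorem~\ref{main}. A tile that does not contain $s$ has weight
$$1+t\in\mc_1,\qquad 2t\in\mc_2\qquad\text{or}\qquad t(1+t)^2+4t^2\in\mc_4.$$
The tile that contains $s$ has weight $(1+y)\alpha+(t+y)\beta$, where
$$\begin{array}{l|cc}
\text{tile}&\alpha&\beta\\ \hline
\text{monomer}&1&0\\
\text{domino}&0&1\\
\text{claw, $s$ not the branch node}&t(1+t)&2t\\
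\text{claw, $s$ the branch node}&-t(1+t)&(1+t)^2+2t
\end{array}$$
If this tile has $j$ nodes, then $\beta\in\mc_{j-2}$ in every row, and $\alpha\in\mc_{j-1}$ in the first three rows. Hence $\xi_s$ and $\zeta_s$ exist, $\zeta_s\in\mc_{n-2}$, and $\xi_s\in\mc_{n-1}$ whenever $s$ is not a branch node.

For the converse we compute $\xi_s(1)$. Put $z=(1-t)/(1+t)$ and $z_s=(1-y)/(1+y)$. Since $t+y=\frac12(1+t)(1+y)(1-zz_s)$, we have
$$\frac{W_s(t,y)}{1+y}=\xi_s(t)+\frac{1+t}{2}(1-zz_s)\zeta_s(t).$$
Compare the coefficient of $z_s$ with that in~\eqref{eqmoment}, and divide by $z$. This gives
$$-\frac{1+t}{2}\,\zeta_s(t)=\frac{|W|}{2^n}(1+t)^{n-1}\sum_{K\ni s,\ K\text{ even}}\mu(K)z^{|K|-2}.$$
At $t=1$ only the sets $K=\{s,s'\}$ contribute. In a dihedral group of order $2m$, all elements but two have exactly one descent. Thus $\mu(\{s,s'\})=2/m(s,s')-1$. Together with $2\xi_s(1)+2\zeta_s(1)=W_s(1,1)=|W|$, this yields
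$$\xi_s(1)=\frac{|W|}{2}\Big(1-\sum_{s'\neq s}\Big(1-\frac{2}{m(s,s')}\Big)\Big).$$
At a branch node the sum equals $3\cdot\frac13$, so $\xi_s(1)=0$. But $\xi_s(0)=W_s(0,0)=1$. Therefore $\xi_s(t)$ has a negative coefficient. \qed

\medskip
Let us indicate how the explicit coefficients of~\eqref{source} appear. In type $B$, put $u(0)=0$. Summing over signs as in Case~2 gives $\Psi_W=\sum_u\prod_{i=1}^nf_i(u)$, with~\eqref{fi} now valid for all $i\geqslant1$; compare~\cite{BER}. Suppose that $u$ has $k$ peaks in positions $2,\ldots,n-1$. Its contribution to $W_s(t,y)$ is
\begin{align*}
(1+y)(4t)^k(1+t)^{n-1-2k}&\quad\text{if }u(1)<u(2),\\
2(t+y)(4t)^k(1+t)^{n-2-2k}&\quad\text{if }u(1)>u(2).
\end{align*}
Reversal followed by complementation shows that these two classes have sizes $T(n,2k+1)$ and $T(n,2k+2)$.

Proposition~\ref{formula} is uniform, but our proof of nonnegativity goes through the classification. We leave the following open.
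\begin{problem}
Find a case-free proof that $a(\tau)\geqslant0$, or a uniform description of $a(\tau)$ as the size of a subset of $W$.
\end{problem}

\section{Stirling permutations}\label{sec3}
Let $\mathbf m=(m_1,\ldots,m_n)$ be a sequence of positive integers. A word containing each $v\in[n]$ exactly $m_v$ times is a \emph{Stirling permutation} if no entry lying between two equal entries is smaller than they are. Denote the set of these words by $\mq_{\mathbf m}$. We always regard the entries just outside a word as $0$.

\subsection{Signed permutations and the type $D$ Eulerian polynomial}
Following~\cite[Section~2.3]{MQYY2}, let $\mq^{(0)}_{n+1}$ be the set of Stirling permutations $\sigma_1\cdots\sigma_{2n+1}$ of $\{1,2^2,\ldots,(n+1)^2\}$. A letter $v\geqslant2$ is an \emph{even value} of $\sigma$ if its first copy is in an even position, and $\even(\sigma)$ is the number of even values. Two problems are posed there. The first asks for an interpretation of $D_n(t)=\sum_{\pi\in\msn^D}t^{\des_D(\pi)}$ on the words with $\even(\sigma)$ even. The second asks how these sets of words are related to group operations.

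We read the entries in even positions. For $i\in[n]$, define
$$\Phi(\sigma)(i)=\begin{cases}
-(\sigma_{2i}-1),&\text{if $\sigma_{2i}$ is the first copy of its letter},\\
\sigma_{2i}-1,&\text{if $\sigma_{2i}$ is the second copy of its letter}.
\end{cases}$$
Let $\Omega(\sigma)$ be the set of $i\in\{0,\ldots,n-1\}$ such that
$$\sigma_{2i}<\sigma_{2i+1}=\sigma_{2i+2}\qquad\text{or}\qquad\sigma_{2i}=\sigma_{2i+1}>\sigma_{2i+2}.$$
Thus $\Omega$ records the ascent-plateaux and plateau-descents centred at odd positions. For $n\geqslant2$, put
$$\omega(\sigma)=|\Omega(\sigma)\setminus\{0\}|+\chi\big(\max(\sigma_2,\sigma_4)\text{ is not an even value}\big).$$
For example, $\Phi(2332144)=(-2,1,-3)$, $\Omega(2332144)=\{1\}$ and $\omega(2332144)=1$.

\begin{theorem}\label{typeD}
The map $\Phi$ is a bijection from $\mq^{(0)}_{n+1}$ onto $\msn^B$. If $\pi=\Phi(\sigma)$ and $\pi(0)=0$, then
$$\even(\sigma)=\negg(\pi),\qquad \Omega(\sigma)=\{i\mid 0\leqslant i\leqslant n-1,\ \pi(i)<\pi(i+1)\}.$$
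For $n\geqslant2$, we also have $\omega(\sigma)=n-\des_D(\pi)$, and
$$D_n(t)=\sum_{\substack{\sigma\in\mq^{(0)}_{n+1}\\ \even(\sigma)\text{ is even}}}t^{\omega(\sigma)}.$$
\end{theorem}
\begin{proof}
Each $\sigma\in\mq^{(0)}_{n+1}$ arises uniquely from some $\sigma'\in\mq^{(0)}_{n}$ by inserting two adjacent copies of $n+1$ after the first $j$ entries, where $0\leqslant j\leqslant2n-1$. The other entries keep the parities of their positions. If $j=2i$, then $\Phi(\sigma)$ is $\Phi(\sigma')$ with $n$ inserted after the first $i$ entries. If $j=2i+1$, then $-n$ is inserted there instead. Starting from the word $1$, induction shows that $\Phi$ is well defined and bijective. In particular, each $v\geqslant2$ has exactly one copy in an even position. So $v$ is an even value exactly when $-(v-1)$ is an entry of $\pi$.

Clearly, $\pi(1)>0$ if and only if $\sigma_1=\sigma_2$, that is, $0\in\Omega(\sigma)$. Let $1\leqslant i\leqslant n-1$, and write $(a,b,c)=(\sigma_{2i},\sigma_{2i+1},\sigma_{2i+2})$, so that $a\neq c$. Suppose that $a<c$. Then $\pi(i)<\pi(i+1)$ exactly when $c$ is a second copy. The smaller letter $a$ cannot lie between the two copies of $c$, so this happens exactly when $b=c$. Similarly, if $a>c$, then $\pi(i)<\pi(i+1)$ exactly when $a$ is a first copy, that is, when $a=b$. This proves the formula for $\Omega(\sigma)$.

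The sign of $\pi(1)+\pi(2)$ is that of the term with the larger absolute value. So the sum is positive exactly when $\max(\sigma_2,\sigma_4)$ is not an even value. Hence $\omega(\sigma)=n-\des_D(\pi)$. Finally, multiplication by the longest element of $\msn^D$ shows that $\des_D$ and $n-\des_D$ are equidistributed on $\msn^D$.
\end{proof}
For $n=2$, the words $12233$, $13322$, $33221$, $22331$ have $\omega=0,1,1,2$, in agreement with $D_2(t)=(1+t)^2$.

As for the second problem, composing the signed subwords in even positions makes $\mq^{(0)}_{n+1}$ a group isomorphic to $\msn^B$. The map $\sigma\mapsto(-1)^{\even(\sigma)}$ is a character of this group, and its kernel corresponds to $\msn^D$.

\subsection{Expansions for arbitrary multiplicities}
For $\sigma\in\mq_{\mathbf m}$ and $v\in[n]$, define $O_v(\sigma)\subseteq\{0,1,\ldots,m_v\}$ as follows. It contains $0$ if the entry before the first copy of $v$ exceeds $v$. It contains $j\geqslant1$ if the entry after the $j$th copy of $v$ exceeds $v$. When all $m_v$ are equal, this is the \emph{local type} of Kuba and Varvak~\cite{KV}.

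A \emph{$v$-block} is a maximal nonempty factor of $\sigma$ whose letters all exceed $v$. For $v<n$, all copies of $v+1$ lie in one $v$-block. Let $l_v(\sigma)$ and $r_v(\sigma)$ be the numbers of $v$-blocks to its left and to its right. Write $[h]_{\lambda,\rho}=\sum_{i=0}^{h-1}\lambda^i\rho^{h-1-i}$.

\begin{theorem}\label{multi}
Let $w_{v,O}$, $\lambda_v$ and $\rho_v$ be indeterminates. For every $\mathbf m$, we have
$$\sum_{\sigma\in\mq_{\mathbf m}}\prod_{v=1}^nw_{v,O_v(\sigma)}\prod_{v=1}^{n-1}\lambda_v^{l_v(\sigma)}\rho_v^{r_v(\sigma)}
=\sum_{\mathbf d}\prod_{v=1}^{n-1}[h_v]_{\lambda_v,\rho_v}\prod_{v=1}^n\Bigg(\sum_{\substack{O\subseteq\{0,\ldots,m_v\}\\|O|=d_v}}w_{v,O}\Bigg).$$
Here $h_v=d_1+\cdots+d_v-v+1$, and $\mathbf d$ ranges over the sequences of $n$ nonnegative integers with $h_1,\ldots,h_{n-1}\geqslant1$ and $h_n=0$.
\end{theorem}
The proof is the Fran\c{c}on--Viennot construction~\cite{FV}, which was carried out for equal multiplicities in~\cite{KV}. The point here is that the coefficients do not depend on $\mathbf m$ or on the weights.
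\begin{proof}
Let $\sigma^{(v)}$ be obtained from $\sigma$ by replacing each $v$-block by a star. Then $\sigma^{(0)}=*$ and $\sigma^{(n)}=\sigma$. The $(v-1)$-block containing $v$ has the form $B_0vB_1v\cdots vB_{m_v}$, where $B_j$ is a $v$-block if $j\in O_v(\sigma)$ and is empty otherwise. The other $(v-1)$-blocks are $v$-blocks. So $\sigma^{(v)}$ arises from $\sigma^{(v-1)}$ by replacing one star by
$$*^{\varepsilon_0}\,v\,*^{\varepsilon_1}\,v\cdots v\,*^{\varepsilon_{m_v}},\qquad \varepsilon_j=\chi(j\in O_v(\sigma)).$$
With $d_v=|O_v(\sigma)|$, the word $\sigma^{(v)}$ therefore has $h_v$ stars.

Conversely, start from $*$, make such replacements for $v=1,\ldots,n$ with arbitrary sets $O_v$, and suppose that the final word $\sigma$ has no star. No two stars are ever adjacent, and each star present after step $v$ eventually becomes a nonempty word in letters larger than $v$. Hence $\sigma\in\mq_{\mathbf m}$, and the intermediate words are the $\sigma^{(v)}$.

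Thus $\sigma$ is encoded by the sets $O_v$, whose sizes satisfy the stated conditions, together with a choice of one of the $h_v$ stars for each $1\leqslant v<n$. This star has $l_v(\sigma)$ stars to its left and $r_v(\sigma)$ to its right. Summing over the choices gives the formula.
\end{proof}

Taking $w_{v,O}=\prod_{j\notin O}x_{v,j}$ turns the inner sum into the elementary symmetric polynomial $e_{m_v+1-d_v}(x_{v,0},\ldots,x_{v,m_v})$. So the resulting polynomial is $e$-positive in all $n$ alphabets simultaneously, for every multiset. For equal multiplicities, a single alphabet and $\lambda_v=\rho_v=1$, this $e$-positivity is in~\cite{CF,MQYY1}.

Now let all $m_v=2$. Then $j\in O_v(\sigma)$ means that the pair $(v,j+1)$ occurs in the Stirling permutation code of $\sigma$. Each of the seventeen statistics of~\cite{MQYY2}, as described on codes in Table~1 of that paper, counts the letters $v$ for which $O_v(\sigma)$ lies in a fixed family of sets. Their expansion is therefore a specialization of the following case of Theorem~\ref{multi}.
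\begin{corollary}
Attach arbitrary weights $w_O$ to the eight subsets $O$ of $\{0,1,2\}$, and put $\Delta_d=\sum_{|O|=d}w_O$. Then
$$\sum_{\sigma\in\mq_{(2,\ldots,2)}}\prod_{v=1}^nw_{O_v(\sigma)}=\sum_{i+2j+3k=2n+1}\gamma_{n,i,j,k}\,\Delta_0^k\Delta_1^j\Delta_2^i\Delta_3^{n-i-j-k}.$$
Here $\gamma_{n,i,j,k}=\sum_{\mathbf d}h_1\cdots h_{n-1}$, summed over the sequences $\mathbf d\in\{0,1,2,3\}^n$ of Theorem~\ref{multi} with $k$ zeros, $j$ ones and $i$ twos.
\end{corollary}
For example, the sequences $2100$, $2010$ and $1200$ give $\gamma_{4,1,1,2}=4+2+2=8$.

\begin{thebibliography}{99}
\bibitem{ABN} M. Aguiar, N. Bergeron, K. Nyman, \emph{The peak algebra and the descent algebras of types B and D}, Trans. Amer. Math. Soc. \textbf{356} (2004), 2781--2824.
\bibitem{BK} M.M. Bayer, A. Klapper, \emph{A new index for polytopes}, Discrete Comput. Geom. \textbf{6} (1991), 33--47.
\bibitem{BER} L.J. Billera, R. Ehrenborg, M. Readdy, \emph{The $c$-$2d$-index of oriented matroids}, J. Combin. Theory Ser. A \textbf{80} (1997), 79--105.
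\bibitem{BB} A. Bj\"orner, F. Brenti, \emph{Combinatorics of Coxeter Groups}, Grad. Texts in Math. 231, Springer, 2005.
\bibitem{CF} W.Y.C. Chen, A.M. Fu, \emph{A context-free grammar for the $e$-positivity of the trivariate second-order Eulerian polynomials}, Discrete Math. \textbf{345} (2022), 112661.
\bibitem{Chow} C.-O. Chow, \emph{On certain combinatorial expansions of the Eulerian polynomials}, Adv. in Appl. Math. \textbf{41} (2008), 133--157.
\bibitem{FS} D. Foata, M.-P. Sch\"utzenberger, \emph{Th\'eorie g\'eom\'etrique des polyn\^omes eul\'eriens}, Lecture Notes in Math. 138, Springer, 1970.
\bibitem{FV} J. Fran\c{c}on, G. Viennot, \emph{Permutations selon leurs pics, creux, doubles mont\'ees et double descentes, nombres d'Euler et nombres de Genocchi}, Discrete Math. \textbf{28} (1979), 21--35.
\bibitem{GS} I. Gessel, R.P. Stanley, \emph{Stirling polynomials}, J. Combin. Theory Ser. A \textbf{24} (1978), 24--33.
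\bibitem{KV} M. Kuba, A.L. Varvak, \emph{On path diagrams and Stirling permutations}, arXiv:0906.1672.
\bibitem{MQYY1} S.-M. Ma, H. Qi, J. Yeh, Y.-N. Yeh, \emph{Stirling permutation codes}, arXiv:2210.11372.
\bibitem{MQYY2} S.-M. Ma, H. Qi, J. Yeh, Y.-N. Yeh, \emph{Stirling permutation codes. II}, arXiv:2406.04211.
\bibitem{MS} P. McMullen, E. Schulte, \emph{Abstract Regular Polytopes}, Cambridge University Press, 2002.
\bibitem{Pet} T.K. Petersen, \emph{Enriched $P$-partitions and peak algebras}, Adv. Math. \textbf{209} (2007), 561--610.
\bibitem{Sta} R.P. Stanley, \emph{Flag $f$-vectors and the $cd$-index}, Math. Z. \textbf{216} (1994), 483--499.
\bibitem{Ste} J.R. Stembridge, \emph{Coxeter cones and their $h$-vectors}, Adv. Math. \textbf{217} (2008), 1935--1961.
\bibitem{Zhu} Y. Zhuang, \emph{Eulerian polynomials and descent statistics}, Adv. in Appl. Math. \textbf{90} (2017), 86--144.
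\end{thebibliography}

\end{document}
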